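# Constellations with bounded dilation in prime elements of number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kai, Mimura, Munemasa, Seki and Yoshino proved that a relatively dense set of prime elements of a number field contains a constellation $\alpha+kS$ of every finite shape $S$. We prove that, in every number field, the dilation $k$ can be taken to be a bounded multiple of an element of a prescribed set of polylogarithmic size, provided that this set is not concentrated in residue classes. If the degree of the field is large in terms of $\#S$ and $\delta$, one fixed dilation suffices: the generators of any set of principal prime ideals of upper density greater than $\delta$ contain infinitely many translates of $kS$ for some positive integer $k$. Furthermore, we construct fields in which this density theorem holds with $k=1$ for all shapes of a given size.

## 1. Introduction

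Green and Tao [GT] found arbitrarily long arithmetic progressions in the primes, and Tao [T1] found constellations of every shape in the Gaussian primes. Both results are now known over every number field.

Let $K$ be a number field of degree $n$, let $\mathcal O_K$ be its ring of integers, and let $\mathcal P_K$ be the set of its prime elements. Fix an integral basis $\boldsymbol\omega$. We write $\|\cdot\|$ for the $\ell_\infty$-length in this basis and put $\mathcal O_K(M)=\{\alpha\in\mathcal O_K:\|\alpha\|\le M\}$. For a finite set $S\subseteq\mathcal O_K$, an *$S$-constellation* is a set $\alpha+kS$ with $\alpha\in\mathcal O_K$ and $k\in\mathbb N$. We call $k$ its *dilation*. An *associate pair* consists of two distinct elements whose quotient is a unit.

**Theorem 1.1** (Kai–Mimura–Munemasa–Seki–Yoshino [KMMSY, Theorem A]). *Let $\delta>0$, let $S\subseteq\mathcal O_K$ be finite, and let $M$ be large. Every subset of $\mathcal P_K\cap\mathcal O_K(M)$ of relative density at least $\delta$ contains an $S$-constellation without associate pairs. If $0\in S=-S$ and $S$ generates $\mathcal O_K$ additively, there are $\gg M^{n+1}/(\log M)^{\#S}$ of them.*

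This paper asks how far the dilation can be restricted. The short interval theorem of [KMMSY] gives $k\le M^a$ for any fixed $a>0$. Over $\mathbb Q$, Tao and Ziegler [TZ2] obtained $k\le(\log M)^{O(1)}$, and Shao [Sh] has the exponent $t2^{t-3}+\varepsilon$ for progressions of length $t$. Kai [K] obtains asymptotic formulas when the dilation runs over a large box in $\mathcal O_K$. In all these results the dilation may grow with $M$. The Maynard–Tao method [Ma], extended to number fields in [CHLPT], gives infinitely many prime translates of some fixed set, but it cannot prescribe the shape of that set beyond pairs.

Our first main theorem, Theorem A in Section 2, holds in every number field and contains Theorem 1.1. Here is a special case.

**Theorem 1.2** (Smooth dilations). *Let $K$ be any number field, let $S\subseteq\mathcal O_K$ be finite, and let $A\subseteq\mathcal P_K$ have positive relative upper density along the boxes $\mathcal O_K(M)$. Then there is $y$ such that $A$ contains infinitely many $S$-constellations whose dilations have no prime factor greater than $y$.*

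When there are many units, the dilation can be fixed.

**Theorem 1.3** (Fixed dilation). *For every $t$ there is $n_0$ with the following property. If $[K:\mathbb Q]\ge n_0$ and $S\subseteq\mathcal O_K$ has $t$ elements, then there is $k\in\mathbb N$ such that $\alpha+kS\subseteq\mathcal P_K$ for infinitely many $\alpha$.*

For example, every field of large degree has infinitely many $t$-term progressions of prime elements with one and the same common difference in $\mathbb N$. Theorem B proves Theorem 1.3 for dense sets of prime ideals. Theorem C reaches $k=1$, still for dense sets, in suitable fields.

We now describe the difficulty. If $u$ is a unit and $\alpha+kuS$ consists of primes, then so does $u^{-1}\alpha+kS$. We therefore look for dilations that are bounded multiples of units. The relative Szemerédi theorems of [GT, CFZ, KMMSY] need the set of dilations to contain large sumsets, and our set does not. The two new points are as follows.

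- **Pseudorandom part.** We show that a pseudorandom measure is orthogonal to the relevant dual functions without using any additive structure of the set of dilations (Lemma 4.4).
- **Positivity part.** One sieve majorant then gives only a signed $L^2$ model for the primes. We use majorants of all orders to show that the structured part of this model is non-negative (Proposition 4.7). These majorants lose larger and larger constants, but a statement about signs is not affected by those constants.

Several ingredients are borrowed. The iterated Cauchy–Schwarz argument is in the spirit of PET induction [B, TZ1]. Constructing a dense model by duality goes back to [G, RTTV], and replacing sparse functions one at a time is the densification of [CFZ]. Our factor is a version of the box factors of [H, TZ3], handled as in [T2]. The sieve computation follows [T1, KMMSY], and Section 7 adapts Romanoff's argument [R]. The scalars of $\mathbb F_q[T]$ are used to normalize prime gaps in [CHLPT].

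## 2. Precise statements of the main theorems and outline of the proofs

### 2.1. Main theorems

We write $\mathbf N$ for the ideal norm and $\kappa$ for the residue of $\zeta_K$ at $1$. For a finite non-empty set $D\subseteq\mathcal O_K$, let $\pi_D(\mathfrak q)$ be the largest proportion of $D$ lying in one residue class modulo $\mathfrak q$.

**Definition 2.1.** A finite non-empty set $D\subseteq\mathcal O_K\setminus\{0\}$ is *$(L,C,M)$-spread* if
$$\pi_D(\mathfrak q)\le C\,(\log\min\{\mathbf N\mathfrak q,M\})^{-L}$$
for every square-free ideal $\mathfrak q\ne\mathcal O_K$.

Such a set has at least $(\log M)^L/C$ elements, and Lemma 3.3 gives examples of this order of size. Let $\mathscr N_A(S)$ be the number of translates of $S$ that lie in $A$ and have no associate pairs.

**Theorem A** (Prescribed dilations). *For $t\ge2$ and $\delta>0$ there is $L=L(t,\delta)\in\mathbb N$ with the following property. Given $K$, $\boldsymbol\omega$, a $t$-element set $S\subseteq\mathcal O_K$ and $C\ge1$, there is $\varepsilon>0$ such that the following holds. Let $M\ge1/\varepsilon$ and $x_0\in\mathcal O_K(M^2)$. Let $A\subseteq\mathcal P_K\cap(x_0+\mathcal O_K(M))$ satisfy*
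$$\#A\ge\delta\,\frac{(2M)^n}{\kappa n\log M},\tag{2.1}$$
*and let $D\subseteq\mathcal O_K(\varepsilon M)$ be $(L,C,M)$-spread. Then there is a positive integer $k\le1/\varepsilon$ such that*
$$\mathbb E_{d\in D}\,\mathscr N_A(kdS)\ge\varepsilon\frac{M^n}{(\log M)^t}.$$

By Mitsui's theorem [Mi], $\#(\mathcal P_K\cap\mathcal O_K(M))\sim(2M)^n/(\kappa n\log M)$, so (2.1) is a relative density condition. Taking $D=\mathbb N\cap\mathcal O_K(\varepsilon M)$ recovers Theorem 1.1 with its count, for every shape with at least two points. It is essential below that $L$ does not depend on $K$.

For a set $A\subseteq\mathcal P_K$ stable under multiplication by units, put
$$\overline d(A)=\limsup_{X\to\infty}\frac{\#\{\alpha\mathcal O_K:\alpha\in A,\ \mathbf N\alpha\le X\}}{\#\{\alpha\mathcal O_K:\alpha\in\mathcal P_K,\ \mathbf N\alpha\le X\}}.$$

**Theorem B** (Szemerédi-type theorem with fixed dilation). *For $t\ge2$ and $\delta>0$ there is $n_0(t,\delta)$ with the following property. Let $[K:\mathbb Q]\ge n_0(t,\delta)$, and let $A\subseteq\mathcal P_K$ be stable under units with $\overline d(A)>\delta$. Then for every $t$-element set $S\subseteq\mathcal O_K$ there is $k\in\mathbb N$ with $\mathscr N_A(kS)=\infty$. Moreover, $k$ is bounded in terms of $K$, $S$ and $\delta$.*

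**Theorem C** (Szemerédi-type theorem without dilation). *For $t\ge2$ and $\delta>0$ there is a number field $F$ with the following property. Let $p$ be a sufficiently large prime and $K=F(\zeta_p)$. If $A\subseteq\mathcal P_K$ is stable under units and $\overline d(A)>\delta$, then $\mathscr N_A(S)=\infty$ for every $t$-element set $S\subseteq\mathcal O_K$.*

**Remark 2.2.** Theorem B is false for $\mathbb Q$. Indeed, by Brun's sieve the primes $p$ having another prime within distance $\sqrt{\log p}$ have relative density zero, and we may delete them. In Theorem C the field must depend on $t$, since a large set $S$ can cover all classes modulo a prime ideal.

We do not know whether $n_0$ can be taken independent of $\delta$. Our proofs use compactness and give no explicit value of $L$, $n_0$ or $F$.

### 2.2. The idea of the proofs and the organization of this paper

**Step 1.** We take a sequence of putative counterexamples with $L\to\infty$, in which the field may vary. The $W$-trick gives a weighted indicator function $f$ with pseudorandom majorants of every order.

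**Step 2.** A majorant of one fixed order lets us represent $f$ by an $L^2$ function $g$, with bounds that do not depend on the field.

**Step 3.** The other majorants show that the projection of $g$ to a characteristic factor is non-negative.

**Step 4.** The density Hales–Jewett theorem, applied on this factor, contradicts the choice of the counterexamples.

**Plan.** Section 3 collects preliminaries. Section 4 carries out Steps 2–4, and Section 5 constructs the majorants. Theorems A and B are proved in Section 6, and Theorem C in Section 7.

**Notation.** We write $[\ell]=\{1,\dots,\ell\}$, and $\mathbb E$ denotes an average over a finite set. The totient and Möbius functions of $K$ are $\varphi_K$ and $\mu_K$. The letter $\mathfrak p$ denotes a non-zero prime ideal. The letter $\mathfrak q$ denotes a square-free ideal, and $\varpi(\mathfrak q)$ is its number of prime factors.

## 3. Preliminaries on algebraic number theory

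Implied constants in this section may depend on $K$ and $\boldsymbol\omega$.

**Lemma 3.1.** *The box $\mathcal O_K(N^4)$ contains $O(N^{n/4}(\log N)^{n-1})$ non-zero elements of norm at most $N^{n/4}$. For any $t$-element set $S'\subseteq\mathcal O_K$, it contains $O_t((\log N)^{n-1})$ translates of $S'$ that have an associate pair.*

*Proof.* The quotient of two associate elements of this box is a unit whose conjugates have size at most $N^{O(1)}$. By Dirichlet's theorem there are $O((\log N)^{n-1})$ such units. The first claim follows because there are $O(X)$ ideals of norm at most $X$. For the second, an equation $\alpha+s'=u(\alpha+s)$ with $s\ne s'$ determines $\alpha$ from $u,s,s'$. ∎

**Lemma 3.2.** *Let $A\subseteq\mathcal P_K$ be stable under units with $\overline d(A)>\delta$. Fix $W\in\mathcal O_K\setminus\{0\}$ and a set $\mathfrak B$ of representatives modulo $W$. There are arbitrarily large $N\in\mathbb N$, and $x_0\in\mathcal O_K$ with $\|x_0\|=O_{W,\mathfrak B}(N)$, such that*
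$$\#\bigl(A\cap(\mathfrak B+Wx_0+W\mathcal O_K(N))\bigr)\ge\frac\delta3\cdot\frac{\mathbf NW\,(2N+1)^n}{\kappa n\log N}.$$

*Proof.* Identify $K\otimes\mathbb R$ with $\mathbb R^n$ through $\boldsymbol\omega$, and let $h$ be the class number. Let $\mathfrak F$ be the part of norm at most $1$ of the standard fundamental cone for the units. It is bounded and Jordan measurable, with volume $\kappa/h$ [L, Chapter VI].

By the prime ideal theorem for ideal classes, $X^{1/n}\mathfrak F$ contains at least $\delta X/(h\log X)$ elements of $A$ for arbitrarily large $X$. For a small fixed $\eta$, cover $\mathfrak F$ by translates of $W[-\eta,\eta]^n$ of total volume at most $2\kappa/h$. After dilation by $X^{1/n}$, one of them contains at least $\delta\,\mathbf NW(2\eta)^nX/(2\kappa\log X)$ elements of $A$. Take $N=\eta X^{1/n}+O_{W,\mathfrak B}(1)$. ∎

**Lemma 3.3.** *Let $L\in\mathbb N$. For large $M$, the following sets are $(L,C,M)$-spread, with $C$ independent of $M$ and $\ell$.*

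1. *The interval $[\ell]$, for any $\ell\ge(\log M)^L$.*
2. *The set $D=\{\gamma_1^{a_1}\cdots\gamma_L^{a_L}:0\le a_j<\ell\}$. Here $\gamma_1,\dots,\gamma_L\in\mathcal O_K$ are fixed and multiplicatively independent, $\ell=\lfloor c\log M\rfloor$, and $c>0$ is fixed and so small that $D\subseteq\mathcal O_K(\sqrt M)$.*

*Proof.* (1) A positive integer in $\mathfrak q$ is at least $\mathbf N\mathfrak q^{1/n}$. Hence $\pi_{[\ell]}(\mathfrak q)\le\mathbf N\mathfrak q^{-1/n}+1/\ell$.

(2) We may assume that $\mathbf N\mathfrak q$ is large. The part $\mathfrak q'$ of $\mathfrak q$ coprime to $\gamma_1\cdots\gamma_L$ has norm $\gg\mathbf N\mathfrak q$. Suppose that two distinct exponent vectors in a cube of side $\ell'$ give congruent elements. After cancelling common factors, we see that $\mathfrak q'$ divides a non-zero element of norm $e^{O(\ell')}$. This is impossible if $\ell'=\lfloor c'\log\min\{\mathbf N\mathfrak q,M\}\rfloor$ with $c'\le c$ small. Hence $\pi_D(\mathfrak q)\le(2/\ell')^L$. ∎

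## 4. A relative Szemerédi theorem for arbitrary sets of dilations

### 4.1. The statement

**Setting 4.1.** Fix a non-principal ultrafilter on $\mathbb N$. The symbol $\lim$ without a subscript and the words "almost all $i$" refer to it. Let $\Lambda$ be a free abelian group of finite rank. For each $i$ we are given a finite abelian group $X_i$, a finite non-empty set $D_i$, and for each $d\in D_i$ a homomorphism $\Lambda\to X_i$, written $h\mapsto d\cdot h$.

A *function on $X$* means a sequence of functions $X_i\to\mathbb R$. We suppress the index $i$. Inequalities are required for almost all $i$, and constants do not depend on $i$. For $d\in D^q$ and $c\in\Lambda^q$, put $d\cdot c=\sum_ld_l\cdot c_l$.

**Definition 4.2.** A function $\nu\ge0$ on $X$ is *$J$-pseudorandom* if
$$\lim\mathbb E_{x\in X,\,d\in D^q}\prod_{c\in\mathcal C}\nu(x+d\cdot c)=1$$
for every $q\ge1$ and every $\mathcal C\subseteq\Lambda^q$ with $\#\mathcal C\le J$.

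**Theorem 4.3.** *For $t\ge2$ and $\delta>0$ there are $J_0=J_0(t)$ and $c_0=c_0(t,\delta)>0$ with the following property. Let $f\ge0$ be a function on $X$ such that*

1. *$\lim\mathbb Ef\ge\delta$;*
2. *$f\le\nu$ for some $J_0$-pseudorandom $\nu$;*
3. *for every $J$, the function $f$ is at most a constant multiple of a $J$-pseudorandom function.*

*Let $m\ge1$, and let $\psi_1,\dots,\psi_t:\mathbb Z^m\to\Lambda$ be homomorphisms whose pairwise differences are injective. Put $I(0)=0$ and*
$$I(z)=\lim\mathbb E_{x\in X,\,d\in D}\prod_{a=1}^tf(x+d\cdot\psi_a(z))\qquad(z\ne0).$$
*Then $0\le I\le1$, and $\mathbb M_zI(z)\ge c_0$ for every translation-invariant mean $\mathbb M$ on $\mathbb Z^m$.*

The bound $I\le1$ follows from (2), since we will have $J_0\ge t$. The rest of this section proves the lower bound.

### 4.2. Dual functions

A *dual function of order at most $j$* is a function
$$x\longmapsto\mathbb E_{d\in D}\prod_{h\in H}\phi_h(x+d\cdot h),$$
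where $H\subseteq\Lambda\setminus\{0\}$, $\#H\le j$ and $|\phi_h|\ll1+f$. Let $V_j$ be the linear span of these functions. It contains the constants. Put $\|P\|=(\lim\mathbb EP^2)^{1/2}$ and $J(j)=(2j+1)2^{2^{j+1}}$.

**Lemma 4.4.** *Suppose that $f\le C\nu$, where $\nu$ is $J(j)$-pseudorandom. Let $P\in V_j$.*

1. *There is a bounded function $P^\flat$ on $X$ with $\|P-P^\flat\|=0$.*
2. *We have $|\lim\mathbb E\,fP|\le C\|P\|$.*

*Proof.* (1) We may assume that $P$ is a dual function with $|\phi_h|\le1+\nu$. Then
$$|P(x)|\le P_1(x):=\mathbb E_d\prod_{h\in H}(1+\nu)(x+d\cdot h).$$
The points $(h,0)$ and $(0,h')$ with $h,h'\in H$ are distinct. Hence $\lim\mathbb EP_1=2^{\#H}$ and $\lim\mathbb EP_1^2=4^{\#H}$, so that $\|P_1-2^{\#H}\|=0$. Truncate $P$ at $\pm2^{\#H}$.

(2) It suffices to prove
$$\lim\mathbb E\,(\nu-1)PP'=0\tag{4.1}$$
for dual functions $P,P'$ with shift sets $H,H'$ and entries bounded by $1+\nu$. Indeed, for $P\in V_j$ we then have $\lim\mathbb E\,\nu|P|\le(\lim\mathbb E\,\nu P^2)^{1/2}=\|P\|$.

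Consider averages
$$\Theta=\mathbb E_{x,\,d\in D^q}\prod_{c\in\mathcal C}F_c(x+d\cdot c),\qquad\mathcal C\subseteq\Lambda^q,\quad|F_c|\le1+\nu.$$
Each point $c$ is labelled *main*, *weight* or *free*. Main points have $F_c=\nu-1$, and weight points have $F_c=1+\nu$. We also keep a finite set of *marks* $(l,h)\in[q]\times\Lambda$, and say that $c$ *carries* $(l,h)$ if $c_l=h$. We require:

$(*)$ There is a main point, no main point carries a mark, and every free point carries a mark.

The average in (4.1) has this form with $q=2$. Its main point is $(0,0)$, and its marks are $(1,h)$ for $h\in H$ and $(2,h')$ for $h'\in H'$.

Choose a mark $(l,h)$, and let $\mathcal C_0$ be the set of points carrying it. Substitute $x=y-d_l\cdot h$. The factors indexed by $\mathcal C_0$ no longer depend on $d_l$. Bound them by $1+\nu$, and apply Cauchy–Schwarz with their product as weight. This duplicates $d_l$; call the copy $d_{q+1}$. Finally substitute $y=x+d_l\cdot h+d_{q+1}\cdot h$. We obtain
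$$\lim\Theta^2\le2^{\#\mathcal C_0}\lim\Theta',$$
where the points of $\Theta'$ in $\Lambda^{q+1}$ are as follows.

- A point $c\in\mathcal C_0$ gives one weight point, whose coordinates $l$ and $q+1$ are $(h,h)$.
- A point $c\notin\mathcal C_0$ gives two points with the function and label of $c$. Their coordinates $l$ and $q+1$ are $(c_l,h)$ and $(h,c_l)$.

The other coordinates are unchanged, so these points are distinct. Delete the mark $(l,h)$, and for each remaining mark $(l,h')$ add the mark $(q+1,h')$. Both copies of a point $c\notin\mathcal C_0$ carry a mark if $c$ did, and neither does if $c$ did not. Main points are not in $\mathcal C_0$. Thus $(*)$ is preserved.

If coordinate $l$ has $m_l$ marks, each step lowers $\sum_l(2^{m_l}-1)$ by one. After fewer than $2^{j+1}$ steps there are no marks, and hence no free points. Throughout, there are at most $J(j)$ points. The last average is a product of factors $\nu\pm1$ at distinct points, with at least one factor $\nu-1$. Expanding it and using Definition 4.2, we find that its limit is zero. This proves (4.1). ∎

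### 4.3. A characteristic factor

Let $\Omega$ be the ultraproduct of the sets $X_i\times D_i$, with its Loeb probability measure. The formula $T^hF(x,d)=F(x+d\cdot h,d)$ defines a measure-preserving action of $\Lambda$. Let $\mathcal X$ be the $\sigma$-algebra of the coordinate $x$, and let $\mathcal Y$ be generated by its translates.

Every element of $L^\infty(\mathcal X)$ is represented by a bounded function on $X$. For a bounded sequence of functions on $X_i\times D_i$, conditional expectation on $\mathcal X$ is averaging over $d$. By Lemma 4.4(1) and hypothesis (3), each $P\in V_j$ defines an element $[P]\in L^\infty(\mathcal X)$ with $\|[P]\|_2=\|P\|$.

Put $e=\binom t2$, and list the maps $\psi_a-\psi_b$ with $a<b$ as $\tau_1,\dots,\tau_e$. For a bounded family $(u_h)$ of numbers or of functions, let $\mathbb M^{(p)}_hu_h$ be the ultralimit in $\ell$ of
$$\mathbb E_{z',z''\in[\ell]^m}\,u_{\tau_p(z'-z'')}.$$
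Means of functions are always taken weakly in $L^2$. The mean $\mathbb M^{(p)}$ is invariant under the infinite group $\tau_p(\mathbb Z^m)$, and it ignores finite sets.

For $F_\sigma\in L^\infty(\mathcal Y)$, indexed by $\sigma\in\{0,1\}^p\setminus\{0\}$, define the *cube average*
$$\mathcal D_p((F_\sigma))=\mathbb M^{(p)}_{h_p}\cdots\mathbb M^{(1)}_{h_1}\prod_{\sigma\ne0}T^{\sigma_1h_1+\dots+\sigma_ph_p}F_\sigma,\qquad\mathcal D_0=1.$$
Let $\mathcal Z_p$ be the $\sigma$-algebra generated by these functions. It is $T$-invariant, and $\mathcal Z_0$ is trivial. Put $\mathcal Z=\mathcal Z_e$, $j_0=2^e-1$ and $J_0=J(j_0)$. Note that $j_0\ge t-1$.

**Lemma 4.5.** *For $F_1,\dots,F_t\in L^\infty(\mathcal Y)$, the value of $\mathbb M_z\int\prod_aT^{\psi_a(z)}F_a$ does not change when each $F_a$ is replaced by $\mathbb E(F_a|\mathcal Z)$.*

*Proof.* Put $U_p(F)=\int F\,\mathcal D_p(F,\dots,F)$, so that $U_p(F)=\mathbb M^{(p)}_hU_{p-1}(F\,T^hF)$. Fix $a$, and assume that all $|F_b|\le1$. For $B\subseteq[t]\setminus\{a\}$, put
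$$\Theta(B;F)=\mathbb M_z\int\prod_{b\in B\cup\{a\}}T^{\psi_b(z)}F_b.$$
We claim that $|\Theta(B;F)|^{2^p}\le U_p(F_a)$ whenever $p\ge1$ and all pairs $\{a,b\}$ with $b\in B$ occur among the first $p$ pairs.

Suppose first that the $p$-th pair is $\{a,b\}$ with $b\in B$. Translate the integral so that $F_b$ is unshifted, average over the shifts $z\mapsto z+z'$ with $z'\in[\ell]^m$, and apply Cauchy–Schwarz. This gives
$$|\Theta(B;F)|^2\le\mathbb E_{z',z''\in[\ell]^m}\,\Theta(B\setminus\{b\};F'),\qquad F'_c=F_c\,T^{(\psi_c-\psi_b)(z'-z'')}F_c.$$
Otherwise, average the integrand over the translations $T^{\tau_p(z')}$ and apply Cauchy–Schwarz. This gives the same inequality with $B$ unchanged and $F'_c=F_c\,T^{\tau_p(z'-z'')}F_c$.

In both cases $F'_a=F_a\,T^hF_a$, with $h$ distributed as $\tau_p(z'-z'')$. If $p=1$, the remaining term is $\Theta(\varnothing;F')=U_0(F'_a)$. If $p>1$, use Hölder's inequality and induction. Letting $\ell\to\infty$ proves the claim.

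If $\mathbb E(F_a|\mathcal Z)=0$, then $U_e(F_a)=0$. The lemma follows by multilinearity. ∎

**Lemma 4.6.** *If $\Psi\in L^2(\mathcal Z)$, then $\mathbb E(\Psi|\mathcal X)$ lies in the $L^2$-closure of $[V_{j_0}]$.*

*Proof.* We first show that, for $G\in L^2(\mathcal Y)$ and $p\ge1$,
$$\mathbb E(G|\mathcal Z_p)\ne0\ \Longrightarrow\ \mathbb E(G\,T^hG|\mathcal Z_{p-1})\ne0\text{ for infinitely many }h.\tag{4.2}$$
Suppose that the conclusion fails. Let $Q\subseteq\tau_p(\mathbb Z^m)$ be finite. Expanding the square gives
$$\|\mathbb E_{h\in Q}\,c_hT^hG\|_2\ll_G(\#Q)^{-1/2},\tag{4.3}$$
uniformly in $\mathcal Z_{p-1}$-measurable coefficients $c_h$ with $|c_h|\le1$.

A cube average of level $p$ with entries bounded by $1$ has the form $\mathbb M^{(p)}_{h'}c_{h'}T^{h'}F$, with such coefficients and $|F|\le1$. By invariance of the mean, its translate by $h\in Q$ has the same form with the same $F$. Hence a product $\Pi$ of $j$ such averages satisfies
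$$T^h\Pi=\mathbb M^{(p)}_{h_1}\cdots\mathbb M^{(p)}_{h_j}\,c_{h;h_1,\dots,h_j}\prod_{l=1}^jT^{h_l}F_l,$$
where the $F_l$ do not depend on $h$. Since $\int G\Pi=\mathbb E_{h\in Q}\int T^hG\,T^h\Pi$, estimate (4.3) gives $\int G\Pi\ll(\#Q)^{-1/2}$. Thus $\int G\Pi=0$. These products span a dense subspace of $L^2(\mathcal Z_p)$, so (4.2) follows.

Now let $\Phi\in L^2(\mathcal X)$ satisfy $\mathbb E(\Phi|\mathcal Z)\ne0$. It suffices to show that $\Phi$ is not orthogonal to $[V_{j_0}]$. By downward induction we construct
$$G_p=\Phi\prod_{h\in H_p}T^h\phi_h,\qquad\phi_h\in L^\infty(\mathcal X),\quad0\notin H_p,\quad\#H_p\le2^{e-p}-1,$$
with $\mathbb E(G_p|\mathcal Z_p)\ne0$. Start with $G_e=\Phi$. Given $G_p$, choose $h$ from (4.2) with $-h\notin H_p\cup\{0\}$. In $G_p\,T^hG_p$, replace the factor $T^h\Phi$ by a sufficiently high truncation. The change is arbitrarily small in $L^1$, so the conditional expectation on $\mathcal Z_{p-1}$ remains non-zero. Merging factors with equal shifts gives $G_{p-1}$.

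Finally, $0\ne\int G_0=\int\Phi\,[P]$ for a dual function $P\in V_{j_0}$. ∎

### 4.4. Positivity of the model

By hypothesis (2), Lemma 4.4(2) and the Riesz representation theorem, there is $g\in L^2(\mathcal X)$ such that
$$\|g\|_2\le1,\qquad\lim\mathbb E\,fP=\int g\,[P]\quad(P\in V_{j_0}).\tag{4.4}$$
Put $\tilde g=\mathbb E(g|\mathcal Z)$. Then $\int\tilde g\ge\delta$ and $\|\tilde g\|_2\le1$.

**Proposition 4.7.** *We have $\tilde g\ge0$ almost everywhere.*

*Proof.* Call $\prod_{h\in H}T^h\phi_h$, with $\phi_h\in L^\infty(\mathcal X)$, a *monomial of order $\#H$*. Call it *proper* if $0\notin H$. Monomials span a dense subspace of $L^{2^{e+1}}(\mathcal Y)$. By multilinearity and Hölder's inequality, $\mathcal Z$ is therefore generated by cube averages of monomials. Hence polynomials in such cube averages are dense in $L^4(\mathcal Z)$. It suffices to prove $\int gF^2\ge0$ for each such polynomial $F$.

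In a cube average of monomials, every product being averaged is a monomial of bounded order. The means ignore the improper ones. Indeed, an equation $\sum_p\sigma_ph_p=\text{constant}$ excludes at most one value of the innermost variable occurring in it. The cube average thus lies in the weakly closed convex hull of a uniformly bounded family of proper monomials of bounded order. By Mazur's theorem, it lies in the norm-closed convex hull.

Consequently there are $j\ge j_0$ and uniformly bounded functions $F_r\to F$ in $L^2$, where each $F_r$ is a finite linear combination of proper monomials of order at most $j$. The important point is that $j$ does not depend on $r$.

Represent the entries of $F_r$ by bounded functions on $X$, and put
$$P_r(x)=\mathbb E_{d\in D}F_r(x,d)^2.$$
Then $P_r\in V_{2j}$, $P_r\ge0$ everywhere, and $[P_r]\to\mathbb E(F^2|\mathcal X)$ in $L^2$. By Lemma 4.6 there are $Q_r\in V_{j_0}$ with the same limit. Hypothesis (3) and Lemma 4.4(2), applied with order $2j$, give
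$$|\lim\mathbb E\,f(P_r-Q_r)|\le C_j\|P_r-Q_r\|\longrightarrow0\qquad(r\to\infty).$$
Using (4.4), we conclude that
$$\int gF^2=\lim_{r\to\infty}\lim\mathbb E\,fQ_r=\lim_{r\to\infty}\lim\mathbb E\,fP_r\ge0.\qquad∎$$

### 4.5. Proof of Theorem 4.3

For non-negative $\mathcal Z$-measurable functions $F_a$, put
$$\mathcal I(F_1,\dots,F_t)=\sup_{B>0}\mathbb M_z\int\prod_aT^{\psi_a(z)}\min(F_a,B).$$

**Lemma 4.8.** *Let each $\phi_a$ be either $f$ or a bounded non-negative function on $X$. Put $F_a=\tilde g$ in the first case and $F_a=\mathbb E(\phi_a|\mathcal Z)$ in the second. Then, omitting $z=0$,*
$$\mathbb M_z\lim\mathbb E_{x,d}\prod_a\phi_a(x+d\cdot\psi_a(z))=\mathcal I(F_1,\dots,F_t).$$

*Proof.* We use induction on the number of entries equal to $f$. If there are none, this is Lemma 4.5. Suppose, say, that $\phi_1=f$. For $z\ne0$, put
$$P_z(x)=\mathbb E_d\prod_{a\ge2}\phi_a(x+d\cdot(\psi_a-\psi_1)(z)).$$
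Then $P_z\in V_{j_0}$. The proof of Lemma 4.4(1) bounds $[P_z]$ uniformly in $z$, so $P=\mathbb M_z[P_z]$ lies in $L^\infty(\mathcal X)$. By (4.4), the left-hand side of the lemma is $\int gP$.

The functions
$$\Psi_B=\mathbb M_z\prod_{a\ge2}T^{(\psi_a-\psi_1)(z)}\min(F_a,B)$$
are bounded, non-negative and $\mathcal Z$-measurable. They increase with $B$ to a limit $\Psi$. For non-negative $\phi\in L^\infty(\mathcal X)$, the induction hypothesis and monotone convergence give
$$\int\phi P=\mathcal I(\mathbb E(\phi|\mathcal Z),F_2,\dots,F_t)=\int\phi\Psi.$$
Thus $\mathbb E(\Psi|\mathcal X)=P$, and $\int|g|\Psi=\int|g|P<\infty$. By dominated convergence and Proposition 4.7,
$$\int gP=\int g\Psi=\lim_{B\to\infty}\int g\Psi_B=\lim_{B\to\infty}\int\tilde g\Psi_B=\mathcal I(\tilde g,F_2,\dots,F_t).\qquad∎$$

*Proof of Theorem 4.3.* The set $E=\{\tilde g\ge\delta/2\}$ has measure at least $\delta^2/4$, by Cauchy–Schwarz. Put $u(z)=\int\prod_aT^{\psi_a(z)}1_E$. Lemma 4.8 gives $\mathbb M_zI(z)\ge(\delta/2)^t\,\mathbb M_zu(z)$.

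Let $\eta=\delta^2/8$. By the density Hales–Jewett theorem [FK], there is $\rho=\rho(t,\eta)$ such that every subset of $[t]^\rho$ of density at least $\eta$ contains a combinatorial line. For any $z_1,\dots,z_\rho\in\mathbb Z^m$, the function
$$\mathbb E_{w\in[t]^\rho}\,T^{\psi_{w_1}(z_1)+\dots+\psi_{w_\rho}(z_\rho)}1_E$$
is at least $\eta$ on a set of measure at least $\eta$. Therefore
$$\sum_{\text{lines}}u\Bigl(\sum_{l\text{ a variable coordinate of the line}}z_l\Bigr)\ge\eta.$$
There are at most $(t+1)^\rho$ lines. Apply $\mathbb M$ in each variable in turn. By invariance each term becomes $\mathbb M_zu(z)$. Hence we may take $c_0=(\delta/2)^t\eta(t+1)^{-\rho}$. ∎

## 5. A Goldston–Yıldırım type estimate

**Setting 5.1.** Fix once and for all a smooth function $\chi:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$. Put $c_\chi=\int_0^\infty\chi'(y)^2\,dy$.

Fix $K$, $\boldsymbol\omega$, $W\in\mathcal O_K\setminus\{0\}$ and $J\in\mathbb N$. For a large integer $N$, put $\theta=\kappa\varphi_K(W)/\mathbf NW$ and $R=N^{n/(4J)}$. For $b$ coprime to $W$ and $x\in\mathcal O_K(N)$, define
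$$\nu_b^{(J)}(x)=\frac{\theta\log R}{c_\chi}\Bigl(\sum_{\mathfrak d\mid Wx+b}\mu_K(\mathfrak d)\,\chi\Bigl(\frac{\log\mathbf N\mathfrak d}{\log R}\Bigr)\Bigr)^2.$$
We regard this as a function on the group $X_N=\mathcal O_K/(2N+1)\mathcal O_K$, which is represented by $\mathcal O_K(N)$. For a finite non-empty set $D\subseteq\mathcal O_K$, put
$$\mathcal R_B(D)=\sum_{\mathfrak q}\frac{B^{\varpi(\mathfrak q)}\pi_D(\mathfrak q)}{\mathbf N\mathfrak q}.$$
The sum is over $\mathfrak q\ne\mathcal O_K$ that are coprime to $W$ and whose prime factors have norm at most $(\log N)^2$.

**Proposition 5.2.** *There is $B=B(J)$, depending only on $J$, with the following property. Fix distinct $c_1,\dots,c_j\in\mathcal O_K^q$ with $j\le J$. Assume that every prime dividing a non-zero coordinate of some $c_a-c_{a'}$ divides $W$. Let $b_1,\dots,b_j\in\mathcal O_K(N^3)$ be coprime to $W$, and suppose that $\|d\cdot c_a\|\le N$ for all $a$ and all $d\in D^q$. Then, for large $N$,*
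$$\Bigl|\mathbb E_{x\in X_N,\,d\in D^q}\prod_a\nu^{(J)}_{b_a}(x+d\cdot c_a)-1\Bigr|\ll_{K,J}\sum_{\mathfrak p\nmid W}\frac1{\mathbf N\mathfrak p^2}+\mathcal R_B(D)+\frac{(\log N)^J}{\#D}+o(1).\tag{5.1}$$
*The implied constant does not depend on $W$. The term $o(1)$ tends to zero as $N\to\infty$, uniformly in $D$ and the $b_a$.*

*Proof.* **Reduction to an Euler product.** Fix $d$. Split $\mathcal O_K(N)$ into $O_{n,J}(1)$ boxes, on each of which $x+d\cdot c_a$ is represented by $x+d\cdot c_a+(2N+1)v_a$ with constant $v_a\in\mathcal O_K(1)$. Put
$$\beta_a=b_a+W(d\cdot c_a+(2N+1)v_a).$$

Expand the divisor sums on one box. The conditions $\mathfrak d_a,\mathfrak d'_a\mid Wx+\beta_a$ either have no solution or define one class modulo the least common multiple $\mathfrak l$ of these ideals. We have $\mathbf N\mathfrak l\le R^{2J}=N^{n/2}$. By Minkowski's theorem, $\mathfrak l$ has a fundamental domain of diameter $O(\mathbf N\mathfrak l^{1/n})$. Replacing the count in a class by its expected value therefore costs
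$$O(N^{n-1}\mathbf N\mathfrak l^{-1+1/n})=O(N^{n-1/2}/\mathbf N\mathfrak l).$$
The total error is $N^{n-1/2}(\log N)^{O(1)}$.

Write $\chi(y)=\int\widehat\chi(\xi)e^{-(1+\sqrt{-1}\xi)y}\,d\xi$, where $\widehat\chi$ is rapidly decreasing. Put $z_a=(1+\sqrt{-1}\xi_a)/\log R$, and define $z'_a$ from $\xi'_a$ in the same way. The main term is the size of the box multiplied by
$$\mathfrak S(\beta)=\Bigl(\frac{\theta\log R}{c_\chi}\Bigr)^j\int\prod_{\mathfrak p\nmid W}E_{\mathfrak p}\ \prod_a\widehat\chi(\xi_a)\widehat\chi(\xi'_a)\,d\xi_a\,d\xi'_a,$$
where
$$E_{\mathfrak p}=\mathbb E_{x\bmod\mathfrak p}\prod_a\bigl(1-\mathbf N\mathfrak p^{-z_a}1_{\mathfrak p\mid x+\beta_a}\bigr)\bigl(1-\mathbf N\mathfrak p^{-z'_a}1_{\mathfrak p\mid x+\beta_a}\bigr).$$
It suffices to bound $\mathbb E_d|\mathfrak S(\beta)-1|$ for each of the $3^{nj}$ fixed choices of $(v_a)$.

**A bound for arbitrary $\beta_a$.** Let $\Xi=1+\max_a\{|\xi_a|,|\xi'_a|\}$. If $\mathbf N\mathfrak p\le R^{1/\Xi}$, then $|1-\mathbf N\mathfrak p^{-z_a}|\le|z_a|\log\mathbf N\mathfrak p\le1$, and likewise for $z'_a$. So $|E_{\mathfrak p}|\le1$ for these primes. For the other primes, $|E_{\mathfrak p}|\le1+4^J\mathbf N\mathfrak p^{-1-1/\log R}$. By Mertens' theorem the Euler product is $O_{K,J}(\Xi^{O_{K,J}(1)})$. Since $\theta\le\kappa$, we get
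$$\mathfrak S(\beta)\ll_{K,J}(\log N)^J.\tag{5.2}$$

**The case of distinct $\beta_a$.** Put $\Delta=\prod_{a<a'}(\beta_a-\beta_{a'})$. If $\mathfrak p\nmid\Delta$, the events $\mathfrak p\mid x+\beta_a$ are disjoint. It follows that
$$E_{\mathfrak p}=\Bigl(1+O_J\Bigl(\frac1{\mathbf N\mathfrak p^2}+\frac{1_{\mathfrak p\mid\Delta}}{\mathbf N\mathfrak p}\Bigr)\Bigr)\prod_a\frac{(1-\mathbf N\mathfrak p^{-1-z_a})(1-\mathbf N\mathfrak p^{-1-z'_a})}{1-\mathbf N\mathfrak p^{-1-z_a-z'_a}}$$
for all $\mathfrak p\nmid W$. Let $\zeta_W$ be $\zeta_K$ with the Euler factors at $W$ removed. Its residue at $1$ is $\theta$. For fixed $\xi,\xi'$, as $N\to\infty$,
$$\theta\log R\,\frac{\zeta_W(1+z+z')}{\zeta_W(1+z)\zeta_W(1+z')}\longrightarrow\frac{(1+\sqrt{-1}\xi)(1+\sqrt{-1}\xi')}{2+\sqrt{-1}(\xi+\xi')}.$$
The left-hand side is $O_{K,W}(\Xi^4)$. For $\Xi\le c\log R$ this follows from the Laurent expansion. Otherwise it follows from the bound $O(\log R)$ for each zeta factor and its inverse. The integral of the right-hand side against $\widehat\chi(\xi)\widehat\chi(\xi')$ is $c_\chi$ [KMMSY, Section 6]. Dominated convergence, applied to these kernels and to their absolute values, gives
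$$|\mathfrak S(\beta)-1|\ll_{K,J}\sum_{\mathfrak p\nmid W}\frac1{\mathbf N\mathfrak p^2}+\Bigl(\prod_{\mathfrak p\mid\Delta,\ \mathfrak p\nmid W}\Bigl(1+\frac{B_1}{\mathbf N\mathfrak p}\Bigr)-1\Bigr)+o(1)\tag{5.3}$$
for some $B_1=B_1(J)$.

**Averaging over $d$.** For $a\ne a'$ there is an index $l$ such that $\beta_a-\beta_{a'}$ is $Wcd_l$ plus terms independent of $d_l$. Here $c\ne0$, and its prime factors divide $W$. Thus $\beta_a=\beta_{a'}$ with probability at most $1/\#D$. By (5.2), these tuples contribute $O((\log N)^J/\#D)$. Similarly, if $\mathfrak q$ is coprime to $W$, then $\mathfrak q\mid\beta_a-\beta_{a'}$ with probability at most $\pi_D(\mathfrak q)$.

If $\Delta\ne0$, it has $O(\log N)$ prime factors. Those of norm greater than $(\log N)^2$ contribute a factor $1+o(1)$ to the product in (5.3). Put $B=(1+B_1)^{J^2}$. The product over the remaining primes is at most
$$\max_{a<a'}\prod_{\mathfrak p\mid\beta_a-\beta_{a'}}\Bigl(1+\frac B{\mathbf N\mathfrak p}\Bigr)\le1+\sum_{a<a'}\ \sum_{\mathfrak q\mid\beta_a-\beta_{a'}}\frac{B^{\varpi(\mathfrak q)}}{\mathbf N\mathfrak q},$$
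with $\mathfrak p$ and $\mathfrak q$ restricted as in $\mathcal R_B(D)$. Averaging over $d$ gives (5.1). ∎

## 6. Constellations with prescribed and with fixed dilation

The following construction is used here and in Section 7.

**Setting 6.1.** Given $t$ and $\delta$, let $J_0=J_0(t)$ and $\delta'=\delta/(24J_0c_\chi)$. Suppose that we have number fields $K_i$ and homomorphisms $\iota_i$ from a fixed free abelian group of finite rank to $\mathcal O_{K_i}$. Let $\Lambda$ be the quotient of this group by the subgroup of elements killed by almost all $\iota_i$. Then $\Lambda$ is free, and almost all $\iota_i$ factor through it. We discard the other indices. Each non-zero $h\in\Lambda$ has $\iota_i(h)\ne0$ for almost all $i$.

Fix a basis of $\Lambda$. A pair $(J,\mathcal C)$ with $\mathcal C\subseteq\Lambda^q$ and $\#\mathcal C\le J$ is *relevant at stage $i$* if $J$, $B(J)$, $q$ and the absolute values of all coordinates of the points of $\mathcal C$ are less than $i$, and $\iota_i$ is injective on $\mathcal C$. There are finitely many relevant pairs at each stage, and every pair is relevant at almost all stages.

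Given $A\subseteq\mathcal P_K$ and $W,N,b$ as in Setting 5.1, define $f_b$ on $X_N$ by
$$f_b(x)=\frac{\theta n\log N}{4J_0c_\chi}\,1\bigl[Wx+b\in A,\ \mathbf N(Wx+b)>N^{n/4}\bigr]\qquad(x\in\mathcal O_K(N)).$$
At a prime of norm greater than $R$, the divisor sum in $\nu_b^{(J)}$ equals $1$. Hence
$$f_b\le(J/J_0)\,\nu_b^{(J)}\qquad\text{for every }J.\tag{6.1}$$

*Proof of Theorem A.* Suppose that the theorem fails for some $t,\delta$. For each $i$, there are $K_i,\boldsymbol\omega_i,S_i,C_i$ for which the assertion with $L=i$ fails for every $\varepsilon$. Translating the shape, we may assume $0\in S_i=\{s_1,\dots,s_t\}$. Apply Setting 6.1 to the maps $\iota_i:\mathbb Z^t\to\mathcal O_{K_i}$ sending the $a$-th basis vector $e_a$ to $s_a$. Put $m=1$ and $\psi_a(z)=ze_a\in\Lambda$. The differences of these maps are injective. We now make choices at stage $i$ and suppress the index.

First let $W$ be the product of the rational primes up to a large number $w$. We have $\sum_{\mathbf N\mathfrak q\le Y}B^{\varpi(\mathfrak q)}/\mathbf N\mathfrak q\ll_{K,B}(\log Y)^B$. So for $B<i$ the series
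$$\sum_{\mathfrak q\ne\mathcal O_K}\frac{B^{\varpi(\mathfrak q)}}{\mathbf N\mathfrak q\,(\log\mathbf N\mathfrak q)^i}$$
converges. If $D$ is $(i,C,M)$-spread and $N\asymp M$, then $\mathcal R_B(D)$ is at most $C$ times the tail $\mathbf N\mathfrak q>w$ of this series, plus $o(1)$. Also $(\log N)^J/\#D=o(1)$ for $J<i$.

We can therefore fix $w$ so that, for every relevant pair, $W$ meets the divisibility requirement of Proposition 5.2 for $\iota(\mathcal C)$, and the error in (5.1) is at most $1/i$ for all large $M$.

Next choose $\varepsilon$ sufficiently small in terms of everything fixed so far, and take a counterexample $M,x_0,A,D$. Put $N=\lceil(1+1/n)M/W\rceil$. By Lemma 3.1, a negligible part of $A$ has norm at most $N^{n/4}$. The remaining elements are coprime to $W$. By (2.1) and the pigeonhole principle, some $b\in x_0+\mathcal O_K(W)$ coprime to $W$ satisfies
$$\mathbb Ef_b\ge\frac{\delta}{4J_0c_\chi}\bigl((1+1/n)^{-n}-o(1)\bigr)\ge\delta'.$$

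Take $X_i=X_N$, $D_i=D$, $d\cdot h=d\,\iota(h)$ and $f=f_b$. By our choices, each sequence $\nu_b^{(J)}$ is $J$-pseudorandom. By (6.1), Theorem 4.3 applies. Using a mean obtained from the intervals $[\ell]$, we find a fixed integer $z\ge1$ with $I(z)>0$.

Consider a stage $i\ge z$. Since $0\in S$, a non-zero term in the average defining $I(z)$ has $\|x\|\le M/W+1$. Since $\varepsilon$ is small, all the points $x+zds_a$ lie in $\mathcal O_K(N)$. Hence
$$(Wx+b)+(Wz)dS\subseteq A.$$
We may assume $Wi\le1/\varepsilon$. By the choice of the counterexample and Lemma 3.1, the average is at most
$$O\Bigl(\frac{(\log N)^t}{N^n}\Bigl(\varepsilon\frac{M^n}{(\log M)^t}+(\log N)^{n-1}\Bigr)\Bigr),$$
with a constant independent of $\varepsilon$. This is at most $1/i$ for small $\varepsilon$. Thus $I(z)=0$, a contradiction. ∎

Theorem 1.2 follows from Theorem A and Lemma 3.3(2), with $\gamma_1,\dots,\gamma_L$ the first $L$ rational primes.

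*Proof of Theorem B and Theorem 1.3.* Put $L=L(t,\delta/3)$ and $n_0=2L+2$. A field of degree at least $n_0$ has $L$ multiplicatively independent units. Use them in Lemma 3.3(2) to form $D$. Lemma 3.2 with $W=1$ and $\mathfrak B=\{0\}$ supplies arbitrarily large boxes to which Theorem A applies.

For each such box we obtain $k\le1/\varepsilon$ and a unit $d$ with $\mathscr N_A(kdS)\ge\varepsilon M^n/(\log M)^t$. Since $A$ is stable under units, $\mathscr N_A(kdS)=\mathscr N_A(kS)$. Some $k$ occurs for arbitrarily large $M$, which proves Theorem B. Theorem 1.3 is the case $A=\mathcal P_K$. ∎

## 7. Constellations without dilation

The dilation in Section 6 was $Wz$. We now remove both factors. We make $z$ a unit by the choice of the field. We remove $W$ by working in a large cluster of reduced residue classes at once.

### 7.1. Units and their orders

**Theorem 7.1** (Skolem [Sk], Dade [D]). *A non-constant homogeneous polynomial whose coefficients are integers with greatest common divisor $1$ takes the value $1$ at some point with algebraic integer coordinates.*

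For a group $\Gamma$ of units of $\mathcal O_K$, let $o_\Gamma(\mathfrak q)$ be the order of its image modulo $\mathfrak q$. Call $(\Gamma,W)$ *$\eta$-good* if
$$\Sigma(Y):=\sum_{\mathfrak p\nmid W,\ o_\Gamma(\mathfrak p)\le Y}\frac1{\mathbf N\mathfrak p}\le\eta\log Y\qquad\text{for all }Y\ge1.$$
In that case, for $B\eta\le1/2$,
$$\sum_{\substack{\mathfrak q\ne\mathcal O_K\\ \text{coprime to }W}}\frac{B^{\varpi(\mathfrak q)}}{\mathbf N\mathfrak q\,o_\Gamma(\mathfrak q)}\le\int_1^\infty\bigl(e^{B\Sigma(Y)}-1\bigr)\frac{dY}{Y^2}\le2B\eta.\tag{7.1}$$
Here we used $1/o=\int_o^\infty Y^{-2}dY$ and the fact that $o_\Gamma(\mathfrak p)\le o_\Gamma(\mathfrak q)$ for $\mathfrak p\mid\mathfrak q$.

**Lemma 7.2.** *Let $F$ be a number field with a unit $\gamma$ of infinite order, and let $\eta>0$. Put $K=F(\zeta_p)$. For every large prime $p$, all prime ideals of $K$ have norm at least $p$, and $(\mathcal O_K^\times,1)$ is $\eta$-good.*

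*Proof.* The $p-1$ units $(1-\zeta_p^a)/(1-\zeta_p)$ have pairwise differences that are units. Hence $\mathbf N\mathfrak p>o_{\mathcal O_K^\times}(\mathfrak p)\ge p-1$. It suffices to show that $\Sigma(Y)\ll_{F,\gamma}\log\log Y$ for $Y\ge p-1$.

The primes counted by $\Sigma(Y)$ divide $\prod_{a\le Y}(\gamma^a-1)$, so there are $O(pY^2)$ of them. Those of norm greater than $Y^4$ contribute $O(1)$. The others contribute at most $[F:\mathbb Q]$ times the sum of the reciprocal norms of the primes of $\mathbb Q(\zeta_p)$ of norm at most $Y^4$.

In this sum the ramified prime contributes $1/p$. The split primes contribute $O(\log\log Y)$, by the Brun–Titchmarsh inequality. A rational prime $q$ of order $f\ge2$ modulo $p$ contributes at most $p/(fq^f)$, and it lies in one of at most $f$ classes modulo $p$. So the primes $q>p$ contribute at most $p\sum_{f\ge2}\sum_{j\ge1}(jp)^{-f}=O(1)$. The primes $q<p$ with $f>3\log p$ contribute at most $p\sum_{f>3\log p}2^{-f}=O(1)$. The remaining $O((\log p)^2)$ numbers $q^f$ are distinct integers of the form $1+jp$ with $j\ge1$. They contribute $O(\log\log p)$. ∎

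**Lemma 7.3.** *Let $\gamma\in\mathcal O_K^\times$ have infinite order, and let $\eta>0$. Put $E=(y!)^y$ and $W=\gamma^E-1$. Then $(\langle\gamma^E\rangle,W)$ is $\eta$-good for all large $y\in\mathbb N$. Each fixed prime ideal divides $W$ for all large $y$.*

*Proof.* The last assertion is clear. Let $o(\mathfrak p)$ be the order of $\gamma$ modulo $\mathfrak p$. There are $O(a)$ primes with $o(\mathfrak p)=a$, since they divide $\gamma^a-1$. Their norms are $1$ modulo $a$, and each norm occurs at most $n$ times. Together with Mertens' theorem this gives, for large $Z$,
$$\sum_{o(\mathfrak p)=a}\frac1{\mathbf N\mathfrak p}\ll\frac{\log2a}a,\qquad\sum_{o(\mathfrak p)\le Z}\frac1{\mathbf N\mathfrak p}\ll\log\log Z.\tag{7.2}$$

A prime counted by $\Sigma(Y)$ has $o(\mathfrak p)=a_1a_2$, where $a_1=\gcd(o(\mathfrak p),E)$ and $2\le a_2\le Y$. So we may assume $Y\ge2$. Put $Z=\exp((\log yY)^3)$ and $s=1/\log y$.

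For $a>Z$ we have $(\log2a)/a\ll s^{-1}Z^{-s/2}a^{-1+s}$. Thus the primes with $o(\mathfrak p)>Z$ contribute
$$\ll s^{-1}Z^{-s/2}\,Y\sum_{a_1\mid E}a_1^{-1+s}\ll Y(\log y)^{O(1)}\exp\bigl(-\tfrac12(\log yY)^2\bigr).$$
This tends to zero as $y\to\infty$, uniformly in $Y$.

It remains to consider $o(\mathfrak p)\le Z$. If $Y\le y$, a prime factor of $a_2$ divides $o(\mathfrak p)$ to a higher power than it divides $E$. Then $o(\mathfrak p)>2^y>Z$, so there are no such primes. If $Y>y$, they contribute $O(\log\log Y)$ by (7.2). This is at most $\frac\eta2\log Y$ for large $y$. ∎

### 7.2. Clusters of reduced residue classes

**Lemma 7.4.** *Let $j\in\mathbb N$ and $\eta>0$. Suppose that all prime ideals of $K$ have norm at least $2j$, and that*
$$\sum_{\mathfrak q\ne\mathcal O_K}\frac{(4j^2)^{\varpi(\mathfrak q)}}{\mathbf N\mathfrak q\,o_{\mathcal O_K^\times}(\mathfrak q)}\le\eta^2.$$
*Let $W\ne0$, let $h_1,\dots,h_j\in\mathcal O_K$, and let $\lambda:(\mathcal O_K/W)^\times\to[0,2]$. Then there are a unit $v$ and $b_0\in\mathcal O_K$ such that every $b_0+vh_l$ is coprime to $W$ and*
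$$\mathbb E_{l\in[j]}\lambda(b_0+vh_l)\ge\mathbb E\lambda-2\eta.$$

*Proof.* Choose $v$ uniformly in the image of $\mathcal O_K^\times$ modulo $W$. Then choose $b_0$ uniformly among the classes for which all $b_0+vh_l$ are reduced. Fix $l$, put $H=\{h_l-h_{l'}:l'\in[j]\}$, and let $j_{\mathfrak p}$ be the number of classes that $H$ occupies modulo $\mathfrak p$.

The distribution of $b=b_0+vh_l$ has density $\varrho=\mathbb E_v\varrho_v$ with respect to the uniform measure on reduced classes, where
$$\varrho_v(b)=\prod_{\mathfrak p\mid W}\frac{\mathbf N\mathfrak p-1}{\mathbf N\mathfrak p-j_{\mathfrak p}}\,1[b\notin vH\bmod\mathfrak p].$$
Let $k_{\mathfrak p}$ be the number of non-zero classes modulo $\mathfrak p$ common to $vH$ and $v'H$. Then
$$\mathbb E_b\,\varrho_v\varrho_{v'}=\prod_{\mathfrak p\mid W}\frac{(\mathbf N\mathfrak p-1)(\mathbf N\mathfrak p+1-2j_{\mathfrak p}+k_{\mathfrak p})}{(\mathbf N\mathfrak p-j_{\mathfrak p})^2}\le\prod_{\mathfrak p\mid W}\Bigl(1+\frac{4k_{\mathfrak p}}{\mathbf N\mathfrak p}\Bigr).$$
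A choice, for each $\mathfrak p\mid\mathfrak q$, of $h,h'\in H$ with $vh\equiv v'h'\not\equiv0\pmod{\mathfrak p}$ determines $v/v'$ modulo $\mathfrak q$. Therefore
$$\mathbb E_{v,v'}\prod_{\mathfrak p\mid\mathfrak q}k_{\mathfrak p}\le\frac{j^{2\varpi(\mathfrak q)}}{o_{\mathcal O_K^\times}(\mathfrak q)}.$$
Expanding the product gives $\mathbb E(\varrho-1)^2\le\eta^2$. By Cauchy–Schwarz, the expectation of $\lambda(b_0+vh_l)$ is at least $\mathbb E\lambda-2\eta$. Now average over $l$. ∎

### 7.3. Proof of Theorem C

Let $\delta'$ be as in Setting 6.1. Choose $m\ge2$ with $\sum_pp^{-m}<c_0(t,\delta')$. This is possible because $c_0$ does not depend on $m$. Call $z\in\mathbb Z^m$ *primitive* if its coordinates have greatest common divisor $1$.

**The fields.** For each $i$, apply Theorem 7.1 to the product of the linear forms with primitive coefficient vectors in $[-i,i]^m$. We obtain algebraic integers $u_1,\dots,u_m$ such that $z\cdot u$ is a unit for every primitive $z\in[-i,i]^m$. Put $F_i=\mathbb Q(u_1,\dots,u_m,\sqrt2)$.

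Suppose that no $F_i$ has the property in Theorem C. By Lemma 7.2 and (7.1), we can choose a counterexample $K_i=F_i(\zeta_p)$, $A_i$, $S_i=\{s_1,\dots,s_t\}$ with $p$ so large that:

- the unit rank of $K_i$ is at least $i$;
- the hypotheses of Lemma 7.4 hold with $\eta=1/i$ for every $j\le i^{mt}$.

Apply Setting 6.1 to
$$\iota_i:(\mathbb Z^m)^t\to\mathcal O_{K_i},\qquad(z_1,\dots,z_t)\mapsto\sum_a(z_a\cdot u)s_a.$$
Let $\psi_a:\mathbb Z^m\to\Lambda$ be induced by the $a$-th inclusion. For fixed $z\ne0$ and large $i$, the element $z\cdot u$ is a non-zero integer multiple of a unit. Hence the differences $\psi_a-\psi_b$ are injective. Let $\Phi_i\subseteq\Lambda$ be the cube with coordinates in $[0,i)$. It represents $\Lambda/i\Lambda$ and has at most $i^{mt}$ elements. We again suppress $i$.

**The modulus and the dilations.** Take $W=\gamma^E-1$ from Lemma 7.3. Put $\gamma_1=\gamma^E$, and extend it to multiplicatively independent units $\gamma_1,\dots,\gamma_i$, all congruent to $1$ modulo $W$. For large $N$, form $D\subseteq\mathcal O_K(\sqrt N)$ from them as in Lemma 3.3(2), with $\ell\asymp\log N$. Put $D'=(D-1)/W$.

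For $\mathfrak q$ coprime to $W$ we have
$$\pi_{D'}(\mathfrak q)=\pi_D(\mathfrak q)\le\frac1{o_{\langle\gamma_1\rangle}(\mathfrak q)}+\frac1\ell.$$
The term $1/\ell$ contributes $o(1)$ to $\mathcal R_B(D')$, and the other term is controlled by (7.1). Also $\#D'=\ell^i$. We may therefore fix $y$ so large that the following holds for all large $N$. For every relevant pair $(J,\mathcal C)$, Proposition 5.2 applies to $D'$ and $v\iota(\mathcal C)$ with error at most $1/i$. Here $v$ is any member of a fixed finite set of units representing their image modulo $W$.

**The residue classes.** Take a sufficiently large $N$, and $x_0$, from Lemma 3.2. For $b\in\mathfrak B$ coprime to $W$, put $\lambda(b)=\mathbb Ef_{Wx_0+b}$. Lemmas 3.1 and 3.2 give $\mathbb E\lambda\ge2\delta'-o(1)$. For large $i$, inequality (6.1) and Proposition 5.2 give $\lambda\le2$.

Apply Lemma 7.4 to the elements $\iota(h)$ with $h\in\Phi$, choosing $v$ and $b_0$ among the fixed representatives. For $w\in\Lambda/i\Lambda$ with representative $\tilde w\in\Phi$, put
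$$b(w)=Wx_0+b_0+v\iota(\tilde w).$$
These elements are coprime to $W$. Changing $b$ by a bounded multiple of $W$ changes $\mathbb Ef_b$ by $o(1)$. Hence $\mathbb E_w\mathbb Ef_{b(w)}\ge\delta'$ for large $i$ and $N$.

**Application of Theorem 4.3.** Put $X_i=(\Lambda/i\Lambda)\times X_N$ and $D_i=D$. Define
$$d\cdot h=\Bigl(h,\ \frac{d-1}W\,v\iota(h)\Bigr),\qquad f(w,x)=f_{b(w)}(x),\qquad\nu^{(J)}(w,x)=\nu^{(J)}_{b(w)}(x).$$
The first coordinate of $(w,x)+d\cdot c$ does not depend on $x$ or $d$. So Proposition 5.2 applies for each fixed $w$, and $\nu^{(J)}$ is $J$-pseudorandom. By (6.1) and Theorem 4.3,
$$\mathbb M_zI(z)\ge c_0(t,\delta'),\tag{7.3}$$
where $\mathbb M$ is a mean obtained from the cubes $[\ell]^m$.

We claim that $I(z)=0$ for primitive $z$. At a large stage $i$, divide the terms of the defining average into three kinds.

First, some $\tilde w+\psi_a(z)$ may leave $\Phi$. This happens for a proportion $O_z(1/i)$ of the $w$. For each $w$, the average over $(x,d)$ is at most $2$, by (6.1) and Proposition 5.2. These terms contribute $O_z(1/i)$.

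Second, one of the shifts of $x$ may leave $\mathcal O_K(N)$. These terms contribute $O(N^{-1/2}(\log N)^t)$.

For all other terms, put $\alpha=Wx+b(w)$. The element of $\mathcal O_K$ corresponding to $(w,x)+d\cdot\psi_a(z)$ is
$$\alpha+v\iota(\psi_a(z))+(d-1)v\iota(\psi_a(z))=\alpha+dv(z\cdot u)s_a.$$
Here $dv(z\cdot u)$ is a unit, so $\mathscr N_A(dv(z\cdot u)S)=\mathscr N_A(S)$. This number is finite by assumption and does not depend on $N$. By Lemma 3.1, for each $(w,d)$ only $O((\log N)^{n-1})$ values of $x$ give a non-zero term.

Since $N$ is chosen last, the second and third contributions can be made at most $1/i$ for all primitive $z\in[-i,i]^m$. This proves the claim.

The non-primitive vectors have upper density at most $\sum_pp^{-m}$ in the cubes $[\ell]^m$. Since $I\le1$, we obtain $\mathbb M_zI(z)<c_0(t,\delta')$. This contradicts (7.3) and proves Theorem C. ∎
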